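\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary 46J15; Secondary 46G20, 32A38}

\title[The cluster value problem and $\ell_1$ sums]{A short reduction of the cluster value problem to $\ell_1$ sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Johnson and Ortega Castillo proved, for the algebras $A_u$ and $H^\infty$, that the cluster value theorem passes to a separable Banach space from the $\ell_1$ sum of any increasing sequence of finite dimensional subspaces with dense union. We give a short proof of their theorem by approximating the identity with linear maps that need not be continuous.
\end{abstract}

\maketitle

\section{Introduction}

A cluster value theorem says that the values which the characters of an algebra of analytic functions assign to a function can be read off from the limiting behavior of that function. The first one, for the unit disk, is due to I.~J.~Schark \cite{IJS}. Aron, Carando, Gamelin, Lassalle and Maestre \cite{ACGLM} took the question to the ball of an infinite dimensional Banach space, and Johnson and Ortega Castillo \cite{JO} then showed that for separable spaces it suffices to answer it for $\ell_1$ sums of finite dimensional spaces.

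\medskip

This note gives a simpler proof of the latter result, which is Theorem \ref{main} below. We keep the plan of \cite{JO}, whose sources are the papers of Stegall \cite{S} and Johnson \cite{J}. If $Q$ is the summation map from $X=(\sum Y_n)_1$ to $Y=\overline{\bigcup Y_n}$, one uses an ultrafilter to find a multiplicative left inverse $T$ of $f\mapsto f\circ Q$, and then transports characters by $T$. Nearly all the work lies in constructing $T$. In \cite{JO} the function $Tg$ is at first defined only on the ball of $\bigcup Y_n$. It is shown to be uniformly continuous on smaller balls, and analytic on lines by Taylor series estimates; it is extended by density; and a further lemma shows that the extension is analytic. In their work on the polynomial version of the problem, Munive Lima and Ortega Castillo \cite{MO} obtain $T$ instead from the Aron--Berner extension to the ball of $X^{**}$, which rests on the theorems of \cite{AB} and \cite{DG}.

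\medskip

Our observation is that no function has to be extended. Once continuity is given up, the identity of $Y$ is a pointwise limit of linear maps $Y\to Y_n$. With these maps, one formula defines $Tg$ on the whole ball of $Y$, and its analyticity is a question about one complex variable, since linear maps preserve complex lines whether or not they are continuous.

\medskip

We now fix the terminology. Scalars are complex, and $B_X$ is the open unit ball of the Banach space $X$. A function on $B_X$ is analytic if and only if it is continuous and analytic on complex lines (Thm.~8.7, \cite{M}). The bounded analytic functions on $B_X$ form the algebra $H^\infty(B_X)$, the uniformly continuous ones among them form $A_u(B_X)$, and $H$ stands throughout for a fixed one of the symbols $H^\infty$, $A_u$.

A character of $H(B_X)$, that is, a nonzero multiplicative linear functional, has norm one. Its restriction to $X^*$ is therefore a point $x^{**}$ of the closed unit ball of $X^{**}$, and we write $M_{x^{**}}$ for the set of characters with this restriction. The cluster set $Cl(f,x^{**})$ consists of the limits of $f(x_\alpha)$ along nets $(x_\alpha)$ in $B_X$ that tend weak$^*$ to $x^{**}$. It is contained in $\{\tau(f):\tau\in M_{x^{**}}\}$, by compactness of the set of characters. The \emph{cluster value theorem} holds at $x^{**}$ if these two sets are equal for all $f\in H(B_X)$. Thus it holds at every point exactly when, for each character $\tau$ and each $f\in H(B_X)$, some net $(x_\alpha)$ in $B_X$ satisfies
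\begin{equation}\label{cv}
f(x_\alpha)\to\tau(f)\qquad\text{and}\qquad x^*(x_\alpha)\to\tau(x^*)\quad\text{for all }x^*\in X^*.
\end{equation}

\section{Passing from an $\ell_1$ sum of subspaces to the whole space}

Let $Y$ be a separable Banach space, and let $Y_1\subset Y_2\subset\cdots$ be finite dimensional subspaces with dense union. Put $X=(\sum Y_n)_1$ and define $Q:X\to Y$ by $Q(z_n)_n=\sum_n z_n$. Since $\|Q\|\le1$, we have $f\circ Q\in H(B_X)$ for every $f\in H(B_Y)$.

\medskip

Two lemmas precede the theorem. The first uses the familiar way of making a choice linear by means of a Hamel basis. The second is a compactness argument in the manner of Lindenstrauss \cite{L}; for earlier uses of ultrafilter limits of analytic functions, see Lindstr\"om and Ryan \cite{LR}.

\begin{lm}\label{linear}
There are linear maps $S_n:Y\to X$, not necessarily continuous, such that
\begin{equation}\label{S}
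\|S_ny\|\to\|y\|\qquad\text{and}\qquad QS_ny\to y\qquad\text{for every }y\in Y.
\end{equation}
\end{lm}

\begin{proof}
For each vector $e$ of a Hamel basis of $Y$, choose vectors $P_ne\in Y_n$ with $P_ne\to e$, and let $P_n:Y\to Y_n$ be the linear map with these values. Every $y\in Y$ is a finite linear combination of basis vectors, so $P_ny\to y$. Let $S_ny\in X$ have $n$th coordinate $P_ny$ and all other coordinates zero. Then $\|S_ny\|=\|P_ny\|$ and $QS_ny=P_ny$.
\end{proof}

\begin{lm}\label{hom}
Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. The formula
$$Tg(y)=\lim_{\mathcal U}g(S_ny),\qquad y\in B_Y,$$
defines a unital algebra homomorphism $T:H(B_X)\to H(B_Y)$, and $T(f\circ Q)=f$ for all $f\in H(B_Y)$.
\end{lm}

\begin{proof}
If $y\in B_Y$, then $S_ny\in B_X$ for all large $n$, so the limit exists and $|Tg(y)|\le\|g\|$. Limits preserve sums, products and constants, and $f(QS_ny)\to f(y)$ by \eqref{S}. It remains only to show that $Tg\in H(B_Y)$.

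Take $a,b\in Y$ with $\|a\|+\|b\|<1$. For all large $n$ we have $\|S_na\|+\|S_nb\|<1$, so the functions
$$\lambda\longmapsto g\bigl(S_n(a+\lambda b)\bigr)=g(S_na+\lambda S_nb)$$
are analytic on the unit disk and bounded by $\|g\|$. By Montel's theorem, the set of all such functions is compact for locally uniform convergence. Hence their limit along $\mathcal U$, which is $\lambda\mapsto Tg(a+\lambda b)$, is analytic. Thus $Tg$ is analytic on complex lines. It is also continuous at each $a\in B_Y$, because Schwarz's lemma gives $|Tg(a+\lambda b)-Tg(a)|\le2\|g\|\,|\lambda|$ whenever $|\lambda|<1$ and $\|b\|<1-\|a\|$. So $Tg\in H^\infty(B_Y)$.

Suppose now that $g\in A_u(B_X)$. Given $\epsilon>0$, choose $\delta>0$ so that $|g(x)-g(x')|\le\epsilon$ for $x,x'\in B_X$ with $\|x-x'\|<\delta$. If $y,y'\in B_Y$ and $\|y-y'\|<\delta$, then $\|S_ny-S_ny'\|=\|S_n(y-y')\|<\delta$ for all large $n$, whence $|Tg(y)-Tg(y')|\le\epsilon$. So $Tg\in A_u(B_Y)$.
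\end{proof}

\begin{thm}[Johnson and Ortega Castillo]\label{main}
Suppose that $Y_1\subset Y_2\subset\cdots$ are finite dimensional subspaces with dense union in a Banach space $Y$, that $X=(\sum Y_n)_1$, and that $H$ is $A_u$ or $H^\infty$. If the cluster value theorem holds for $H(B_X)$ at all points of the closed unit ball of $X^{**}$, then it holds for $H(B_Y)$ at all points of the closed unit ball of $Y^{**}$.
\end{thm}

\begin{proof}
Let $\tau$ be a character of $H(B_Y)$ and let $f\in H(B_Y)$. Then $\tau\circ T$ is a character of $H(B_X)$. Let $(x_\alpha)$ be a net in $B_X$ that satisfies \eqref{cv} for this character and the function $f\circ Q$. If $y^*\in Y^*$, then $y^*\circ Q\in X^*$. Therefore
$$h(Qx_\alpha)\to\tau\bigl(T(h\circ Q)\bigr)=\tau(h)\qquad\text{for every }h\in\{f\}\cup Y^*.$$
This says that the net $(Qx_\alpha)$ in $B_Y$ satisfies \eqref{cv} for $\tau$ and $f$.
\end{proof}

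\begin{re}
Discontinuous maps cannot be avoided in the proof of Lemma \ref{linear}. If the $P_n$ were continuous, they would be uniformly bounded, and $Y$ would have the bounded approximation property. By Enflo's theorem \cite{E}, some separable spaces do not.
\end{re}

\begin{re}
After Lemma \ref{linear} we used only that $Q$ is a linear contraction and that the $S_n$ are linear and satisfy \eqref{S}. So the cluster value theorem passes from $X$ to $Y$ for any two Banach spaces that admit such maps. The sequence $(S_n)$ may also be replaced by a net, provided that $\mathcal U$ contains the tails of the index set. This gives the following variants from \cite{JO}.

\smallskip

(a) The theorem holds for any family of finite dimensional subspaces that is directed by inclusion and has dense union, in a space $Y$ that need not be separable. The proof of Lemma \ref{linear} is unchanged. (A Hamel basis also occurs in the nonseparable case of \cite{MO}. There its finite subsets index the summands of $X$, whereas here the summands are prescribed.)

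\smallskip

(b) Each $Y_n$ may be replaced in the sum by a space $X_n$ that is $(1+\epsilon_n)$-isomorphic to it, where $\epsilon_n\to0$. Take isomorphisms $J_n:X_n\to Y_n$ with $\|J_n\|\le1$ and $\|J_n^{-1}\|\le1+\epsilon_n$, put $Q(x_n)_n=\sum_nJ_nx_n$, and let the $n$th coordinate of $S_ny$ be $J_n^{-1}P_ny$.

\smallskip

(c) The cluster value theorem holds for $\ell_1$ if and only if it holds for $L_1(0,1)$. For one direction, let $Y_n\subset L_1(0,1)$ consist of the dyadic step functions of level $n$, so that $(\sum Y_n)_1$ is isometric to $\ell_1$. For the other, let $Q$ be a norm one projection of $L_1(0,1)$ onto an isometric copy of $\ell_1$, and let every $S_n$ be the inclusion map.
\end{re}

\end{document}
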